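\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Rank}{Rank}

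\begin{document}
\title{Prime values of linear forms on diophantine systems of high rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a system of $r$ integral forms of degree $k$, and let $l_1,\dots,l_m$ be pairwise independent linear forms. We count the solutions of $\F(\x)=\vv$ at which every $|l_i(\x)|$ is prime, under a rank condition that does not depend on $m$. For odd $k$ we obtain the expected order of magnitude with no further hypothesis on $\F$. In any degree we prove the Hardy--Littlewood asymptotic wherever the variety is locally covered by planes, and, for all systems of high rank, for almost all $\vv$. Under Birch's own condition we reduce the number of prime factors of each $l_i(\x)$ from $O(m^{3/2})$ to $O(\log m)$.
\end{abstract}

\maketitle

\section{Introduction}

A system $\F=(F_1,\dots,F_r)$ of integral forms of degree $k\geq2$ in $n$ variables obeys a local-to-global principle once its singular locus is small enough. Let $V^*\subseteq\C^n$ be the set on which the Jacobian of $\F$ has rank less than $r$, and let $\Rank(\F)$ be its codimension. Birch \cite{Bi} counted the integer solutions of $\F(\x)=\vv$ in a large box under the condition
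\begin{equation}\label{birch}
\Rank(\F)>\rho_0:=r(r+1)(k-1)2^{k-1}.
\end{equation}

Let $\LL=(l_1,\dots,l_m)$ be a family of nonzero integral linear forms, no two of them proportional. Barring local obstructions, one expects solutions at which all the $l_i(\x)$ are prime, however large $m$ is. Magyar and Titichetrakun \cite{MT} showed that \eqref{birch} gives the expected order of magnitude for solutions at which no $l_i(\x)$ has a prime factor below $N^\eps$. Here $N$ is the size of the box and $\eps\asymp_{k,r}m^{-3/2}$. Their rank condition does not involve $m$, but the number of prime factors grows with $m$.

Later work has mostly concerned the coordinate forms $l_i=x_i$. For these, Schindler and Sofos \cite{SS} reached $\eps\gg1/n$, and $\eps\gg\log\log n/\log n$ under a somewhat stronger rank condition; see also \cite{RM}. Solutions with prime coordinates are counted in \cite{CM,Ya,LZ,DY}, where for one nonsingular form $n\geq24k^42^k$ variables suffice \cite{DY}. These arguments separate the variables, and so rely on the linear independence of the forms. Another route, due to Br\"udern, Dietmann, Liu and Wooley \cite{BDLW}, applies the theory of linear equations in primes \cite{GT,GTZ} on a single rational subspace inside the variety. It reaches only a thin set of solutions.

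In this paper we replace almost primes by primes, while keeping both a rank condition free of $m$ and the expected number of solutions. Put $\Si^*(\vv)=\prod_p\sigma_p^*(\vv)$, where
\[
\sigma_p^*(\vv)=\Big(\frac p{p-1}\Big)^m\lim_{h\to\infty}
\frac{|\{\x\bmod p^h:\ \F(\x)\equiv\vv\ (\mathrm{mod}\ p^h),\ p\nmid l_1(\x)\cdots l_m(\x)\}|}{p^{h(n-r)}}.
\]

\begin{thm}\label{thm1}
There is a constant $C(k,r)$ with the following property. Let $\Rank(\F)>C(k,r)$. Assume that $k$ is odd, or else that $\F$ vanishes on a real subspace of dimension $rk(k+3)/2$ whose complexification meets $V^*$ only at the origin. Then there is $c=c(\F)>0$ such that, for every $m$ and every $\LL$,
\begin{multline*}
|\{\x\in[-N,N]^n\cap\Z^n:\ \F(\x)=\vv,\ |l_1(\x)|,\dots,|l_m(\x)|\text{ prime}\}|\\
\geq c\,N^{n-kr}(\log N)^{-m}\big(\Si^*(\vv)-o(1)\big),
\end{multline*}
uniformly for $|\vv|\leq cN^k$.
\end{thm}

We deduce this from an asymptotic formula. Expand
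\[
\F(\x+t_1\y+t_2\z)=\F(\x)+\sum_{1\leq a+b\leq k}t_1^at_2^b\,\F_{a,b}(\x,\y,\z),
\]
and write $\pi=(\y,\z)$ and $\Psi(\x,\pi)=(\F_{a,b})_{a,b}$. The system $\Psi$ consists of $R:=rk(k+3)/2$ forms, and its vanishing says that $\F$ is constant on $\x+\langle\y,\z\rangle$. For $K=\R$ or $\Q_p$, call $\x\in K^n$ \emph{planar} if $\Psi(\x,\cdot)$ has a zero in $K^{2n}$ at which its Jacobian has rank $R$. By homogeneity and the implicit function theorem, the planar points form an open cone. Consider the condition
\begin{itemize}
\item[$(P_p)$] the non-planar points of $\Q_p^n$ lie in an algebraic set of codimension greater than $kr$.
\end{itemize}
Let $J_\phi$ be the continuous density of the image of $\phi(\x)\,d\x$ under $\F$; this is the singular integral. Extend the von Mangoldt function $\La$ evenly to $\Z$, with $\La(0)=0$.

\begin{thm}\label{thm2}
Suppose that
\begin{equation}\label{rank}
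\Rank(\F)>11k^2\rho_0,
\end{equation}
and that $(P_p)$ holds for all $p$. Let $\phi\geq0$ be smooth, with compact support in the set of real planar points. Then for every $m$ and every $\LL$, uniformly in $\vv\in\Z^r$,
\begin{equation}\label{HL}
\sum_{\F(\x)=\vv}\phi(\x/N)\prod_{i=1}^m\La(l_i(\x))=N^{n-kr}\big(J_\phi(N^{-k}\vv)\,\Si^*(\vv)+o(1)\big).
\end{equation}
\end{thm}

The conditions $(P_p)$ are automatic when the rank is large in terms of $k$ and $r$; see Proposition \ref{local}. On average over $\vv$ no planarity is needed at any place, so that definite forms are included.

\begin{thm}\label{thm3}
Assume only \eqref{rank}, and let $\phi\geq0$ be any smooth compactly supported function. Then for every $m$ and every $\LL$,
\[
\sum_{\vv\in\Z^r}\Big|\sum_{\F(\x)=\vv}\phi(\x/N)\prod_{i=1}^m\La(l_i(\x))-N^{n-kr}J_\phi(N^{-k}\vv)\,\Si^*(\vv)\Big|=o(N^n).
\]
\end{thm}

As a by-product we sharpen the theorem of \cite{MT} under its original hypothesis. Write $J$ for $J_\phi$ with $\phi=\1_{(0,1]^n}$.

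\begin{thm}\label{thm4}
Assume only \eqref{birch}. There are at least
\[
\tfrac12N^{n-kr}(\log N)^{-m}\big(J(N^{-k}\vv)\,\Si^*(\vv)-o(1)\big)
\]
solutions $\x\in[1,N]^n$ of $\F(\x)=\vv$ at which each $l_i(\x)$ has at most $C\log 2m$ prime factors, counted with multiplicity, all of them at least $N^{c/m}$. The constants $c,C>0$ depend only on $k$ and $r$.
\end{thm}

The statement one would most like is \eqref{HL} for every $\phi$ under \eqref{birch} alone, and we do not prove it. We lose a factor $11k^2$ in the rank, and for an individual $\vv$ we need planes. A strictly convex level set, such as a sphere, contains none, and there we have only Theorems \ref{thm3} and \ref{thm4}. Also, Theorem \ref{thm1} does not prescribe the signs of the $l_i(\x)$.

Planes remove the dependence on $m$ because a plane contains a direction annihilated by $l_i$ for each $i$. One can therefore apply the Cauchy--Schwarz inequality as often as necessary without leaving the variety. We show that planes with generators of size $N^{1/4}$ cover the almost prime solutions evenly. Restricted to one such plane, the forms $l_i$ have coefficients far too large for \cite{GT} to apply. We recover control by Gowers norms by averaging over the planes.

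The counting results we need are as follows. For $j\in\{0,1,2\}$ put $\uu=(\x,\pi_1,\dots,\pi_j)$ and
\[
\F^{(j)}(\uu)=(\F(\x),\Psi(\x,\pi_1),\dots,\Psi(\x,\pi_j)).
\]
Let $X_j$ be the set of integer solutions of $\F^{(j)}(\uu)=(\vv,0)$. Set
\[
M=N^{1/4},\qquad \uu^*=\Big(\frac{\x}N,\frac{\pi_1}M,\dots,\frac{\pi_j}M\Big),\qquad
T=M^{2n}\prod_{1\leq a+b\leq k}(N^{k-a-b}M^{a+b})^{-r}.
\]
A \emph{weight} is a smooth compactly supported function or the indicator of a box. For a weight $\chi$, let $\mu_{j,\infty}(\chi)$ be the value at $(N^{-k}\vv,0)$ of the continuous density of the image of $\chi(\uu)\,d\uu$ under $\F^{(j)}$. For a locally constant $g$ on $\Z_p^{(2j+1)n}$ let
\[
\mu_{j,p}(g)=\lim_{h\to\infty}p^{h(r+jR)}\int g(\uu)\,\1_{\F^{(j)}(\uu)\equiv(\vv,0)\ (\mathrm{mod}\ p^h)}\,d\uu .
\]
For periodic $g$, write $\|g\|_A$ for the sum of the absolute values of its Fourier coefficients.

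\begin{prop}\label{count}
Assume \eqref{birch} if $j=0$, and \eqref{rank} if $j=1,2$. There is $\de=\de(k,r)\in(0,1)$ such that the following hold uniformly in $\vv$.

(i) The densities above exist, $\mu_{j,\infty}(\chi)=O_\chi(1)$, and
\[
\mu_{j,p}(g)=\int g+O(\|g\|_A\,p^{-1-\de}).
\]

(ii) If $\chi$ is a weight and $g=\prod_pg_p$ has period at most $N^\de$, where $g_p$ has period a power of $p$, then
\[
\sum_{\uu\in X_j}\chi(\uu^*)g(\uu)=N^{n-kr}T^j\Big(\mu_{j,\infty}(\chi)\prod_p\mu_{j,p}(g_p)+O_\chi(\|g\|_AN^{-\de})\Big).
\]

(iii) Assume \eqref{rank}, let $l,l'$ be independent integral linear forms, and consider only points with $\uu^*$ in a fixed box. Then $O(N^{n-kr-1}\log^nN)$ points of $X_0$ have a given value of $l(\x)$. Likewise $O(N^{n-kr}TM^{-4}\log^nN)$ points of $X_1$ have given values of $l(\y),l(\z),l'(\y),l'(\z)$.
\end{prop}

The existence of planes over the local fields is the content of the next statement.

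\begin{prop}\label{local}
Assume \eqref{rank}.

(i) Condition $(P_p)$ holds for all $p>p_0(k,r)$. It holds for all $p$ if $\Rank(\F)>C(k,r)$, for a suitable $C(k,r)\geq11k^2\rho_0$.

(ii) Under either of the two alternatives in Theorem \ref{thm1}, $\F$ has a real planar zero.
\end{prop}

\subsection{Outline and notation}
Section 2 proves the theorems, using results from the two later sections. Section 3 treats planes over $\R$ and $\Q_p$. Section 4 proves Proposition \ref{count} by Birch's method, in the form used for linear spaces and unequal boxes in \cite{Bra,Sc}.

Implied constants may depend on $\F$, $\LL$ and the weights, but not on $N$ or $\vv$. The symbol $o(1)$ refers to $N\to\infty$ with all auxiliary parameters fixed, and is uniform in $\vv$. It is ineffective in Theorems \ref{thm1}--\ref{thm3}. A quantity is \emph{negligible} if it is $O_A((\log N)^{-A})$ for every $A$. We write $e(t)=e^{2\pi it}$ and $[H]=\{1,\dots,H\}$. The symbol $\Z_p$ denotes the $p$-adic integers.

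\section{Proof of the main results}

Put
\[
\lambda_p(\x)=(1-1/p)^{-m}\1_{p\nmid l_1(\x)\cdots l_m(\x)},\qquad
\La_Z(t)=\prod_{p<Z}\frac p{p-1}\1_{p\nmid t}.
\]
The indicator of the event that $p$ divides at least one of $m'$ given forms of $\LL$ has $\|\cdot\|_A\leq2^m$, by inclusion-exclusion. By pairwise independence its mean is $m'/p+O(p^{-2})$. Hence Proposition \ref{count}(i) gives
\begin{equation}\label{euler}
\sigma_p^*(\vv)=\mu_{0,p}(\lambda_p)=1+O(p^{-1-\de}).
\end{equation}
In particular, products of the $\sigma_p^*(\vv)$ over arbitrary sets of primes are bounded uniformly in $\vv$.

\begin{lemma}\label{sieve}
Under the hypotheses of Proposition \ref{count}, fix $\om\geq\om_0(\F,\LL)$ and $s\geq9m+10$. Fix a weight $\chi\geq0$ and $g=\prod_{p\leq\om}g_p$ with locally constant $g_p\geq0$. Let
\begin{equation}\label{nu}
\nu(\x)=\prod_{i=1}^m\La_{Z_i}(l_i(\x)),\qquad \om<Z_i\leq N^{\de/(3s)}.
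\end{equation}
Then
\[
\sum_{\uu\in X_j}\chi(\uu^*)g(\uu)\nu(\x)=N^{n-kr}T^j\Big((1+\theta)\,\mu_{j,\infty}(\chi)\prod_{p\leq\om}\mu_{j,p}(g_p\lambda_p)+o(1)\Big),
\]
where $|\theta|\leq2^{11}e^{9m-s}+O_{\F,\LL}(\om^{-\de})$.
\end{lemma}

\begin{proof}
We use the fundamental lemma \cite[Lemma 6.8]{FI}. Suppose that a density function $\varrho$ satisfies $\prod_{a\leq p<b}(1-\varrho(p))^{-1}\leq K(\log b/\log a)^m$, and that $s\geq9m+1$. Then the primes below $D^{1/s}$ admit upper and lower sieve weights of level $D$, bounded by $1$, whose main terms are within a factor $1\pm e^{9m-s}K^{10}$ of $\prod(1-\varrho(p))$.

For $p>\om$ let $m_p$ be the number of $i$ with $p<Z_i$. Let $E_p$ indicate the event that $p\mid l_i(\x)$ for some such $i$. We sift the weights $\chi(\uu^*)g(\uu)\prod_{p\leq\om}\lambda_p(\x)$ by these events, with $D=N^{\de/3}$. For square-free $d<D$ composed of primes exceeding $\om$, Proposition \ref{count} shows that the points with $\prod_{p\mid d}E_p=1$ have total weight
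\[
N^{n-kr}T^j\big(\mathfrak X\varrho(d)+O(N^{-\de+o(1)})\big).
\]
Here $\varrho$ is multiplicative, $\varrho(p)=\mu_{j,p}(E_p)/\mu_{j,p}(1)=m_p/p+O(p^{-1-\de})$, and
\[
\mathfrak X=\mu_{j,\infty}(\chi)\prod_{p\leq\om}\mu_{j,p}(g_p\lambda_p)\prod_{p>\om}\mu_{j,p}(1).
\]
For large $\om_0$ we may take $K=2$. The remainders sum to $O(N^{-2\de/3+o(1)})$. Finally,
\[
\prod_{p>\om}\mu_{j,p}(1)(1-\varrho(p))(1-1/p)^{-m_p}=1+O(\om^{-\de}).\qedhere
\]
\end{proof}

We assume \eqref{rank} until the proof of Theorem \ref{thm4}. Call a pair $(\phi,\BB)$ \emph{admissible} if the following hold.
\begin{itemize}
\item The function $\phi$ is as in Theorem \ref{thm2}, and $\BB\subseteq\Z^n$ is a residue class to some modulus $q$.
\item For every $p$, the non-planar points in the closure $\BB_p\subseteq\Z_p^n$ of $\BB$ lie in an algebraic set of codimension greater than $kr$.
\end{itemize}
We first show that suitably weighted planes cover the sifted solutions evenly.

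\begin{lemma}\label{cover}
Let $(\phi,\BB)$ be admissible and let $\om\geq\max(\om_0,q)$. There are a smooth weight $\chi$ and a periodic function $g$, both independent of $N$ and $\vv$, such that
\[
b(\x):=T^{-1}\sum_{\pi\in\Z^{2n},\ \Psi(\x,\pi)=0}\chi(\x/N,\pi/M)\,g(\x,\pi)
\]
is supported where $\x/N\in\operatorname{supp}\phi$ and satisfies
\[
\sum_{\x\in X_0}|\phi(\x/N)\1_\BB(\x)-b(\x)|\,\nu(\x)\ll N^{n-kr}\big(e^{-s/2}+\om^{-\de/2}+o(1)\big)
\]
for all $s$ and $\nu$ as in Lemma \ref{sieve}. The implied constant does not depend on $s$ or $\om$.
\end{lemma}

\begin{proof}
For each $p\leq\om$, Lemma \ref{exhaust} gives a compact open set $A_p\subseteq\BB_p$ of planar points with $\mu_{0,p}(\1_{\BB_p\setminus A_p})\leq\om^{-2}$ for all $\vv$. Put $a(\x)=\phi(\x/N)\prod_{p\leq\om}\1_{A_p}(\x)$. Then
\[
0\leq\phi(\x/N)\1_\BB(\x)-a(\x)\leq\phi(\x/N)\sum_{p\leq\om}\1_{\BB_p\setminus A_p}(\x).
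\]
By Lemma \ref{sieve} and \eqref{euler}, this difference contributes $\ll N^{n-kr}(\om^{-1}+o(1))$.

Take $\chi$ and $g=\prod_{p\leq\om}g_p$ from Lemma \ref{weights}. The sums of $a^2\nu$, $ab\nu$ and $b^2\nu$ over $X_0$ are evaluated by Lemma \ref{sieve} with $j=0,1,2$ respectively. By Lemma \ref{weights}, each of the three equals
\[
N^{n-kr}\Big(\big(1+O(e^{-s}+\om^{-\de})\big)\,\mu_{0,\infty}(\phi^2)\prod_{p\leq\om}\mu_{0,p}(\1_{A_p}\lambda_p)+o(1)\Big).
\]
The product is $O(1)$ by \eqref{euler}. Hence
\[
\sum_{X_0}(a-b)^2\nu\ll N^{n-kr}(e^{-s}+\om^{-\de}+o(1)).
\]
By Lemma \ref{sieve} the sum of $\nu$ over the points of $X_0$ with $\x/N\in\operatorname{supp}\phi$ is $O(N^{n-kr})$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Next we turn to Gowers norms. Let $G_P=\Z/P\Z$ with $P\asymp N$, and let $f:G_P\to[-1,1]$. Write $\Delta_hf(t)=f(t)f(t+h)$. For a probability measure $\ka$ on $G_P$, let $\tilde\ka$ be the law of the difference of two independent samples. Put
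\[
[f]_{\ka_1,\dots,\ka_d}=\E_{h_i\sim\tilde\ka_i}\,\E_{t\in G_P}\,\Delta_{h_1}\cdots\Delta_{h_d}f(t)\in[0,1].
\]
For uniform $\ka_i$ this is $\|f\|_{U^d}^{2^d}$. When $d=0$ we let the bracket mean $|\E_tf(t)|$.

Suppose that the $a_i\sim\ka_i$ are independent, and that $b_i(a_1,\dots,a_d)$ is bounded by $1$ and does not depend on $a_i$. Then $d$ applications of Cauchy--Schwarz give
\begin{equation}\label{box}
\Big|\E_a f\Big(t+\sum_ia_i\Big)\prod_ib_i(a)\Big|^{2^d}\leq\E_{a^0,a^1}\prod_{\epsilon\in\{0,1\}^d}f\Big(t+\sum_ia_i^{\epsilon_i}\Big).
\end{equation}
For $d\geq1$ the right side lies in $[0,1]$, and its mean over $t$ is $[f]_{\ka_1,\dots,\ka_d}$.

For $X,Y\in[0,1]$, write $X\preceq Y$ if $X\ll(\log N)^C(Y+1/N)^c$, with constants $C>0$ and $0<c\leq1$ independent of $N$, $\vv$ and $f$. This relation is transitive, and by Jensen's inequality it is preserved by averaging.

Call a random probability measure $\ka$ \emph{flat} if there is an event $\mathcal A$ of probability $1-O(N^{-c})$ with $\E\,\1_{\mathcal A}\|\ka\|_\infty\ll(\log N)^C/P$. For $\Phi:G_P\to[0,1]$ we have $\int\Phi\,d\ka\leq(P\|\ka\|_\infty\E_t\Phi(t))^{1/2}$. So for flat $\ka$ and any random $\Phi$, possibly dependent on $\ka$, Cauchy--Schwarz gives
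\begin{equation}\label{flat}
\E\int\Phi\,d\ka\ \preceq\ \E\,\E_t\Phi(t).
\end{equation}

The next lemma is a concatenation theorem in the sense of Tao and Ziegler \cite{TZ}. Its proof follows the arguments of Peluse and Prendiville \cite{PP}, Kuca \cite{Ku}, and Kravitz, Kuca and Leng \cite{KKL}.

\begin{lemma}\label{concat}
Let $\ka=(\ka_1,\dots,\ka_d)$ be a random tuple of probability measures on $G_P$, with $d\geq1$, and let $\ka'$ be an independent copy. If each $\ka_i*\ka_i'$ is flat, then $\E_\ka[f]_\ka\preceq\|f\|_{U^\ell}^{2^\ell}$ for some $\ell=\ell(d)$.
\end{lemma}

\begin{proof}
With $h\sim\tilde\ka_1$ and $a_i\sim\tilde\ka_i$ for $2\leq i\leq d$, we have
\[
\E_\ka[f]_\ka=\E_tf(t)\ \E_{\ka,h,a}\,f(t+h)\prod_{\epsilon\in\{0,1\}^{d-1}\setminus\{0\}}\Delta_hf(t+\epsilon\cdot a).
\]
Cauchy--Schwarz in $t$ removes $f(t)$ and duplicates $\ka,h,a$. Now replace $t$ by $t-\sum a_i-\sum a_i'$. Every factor other than $f(\cdot+h)f(\cdot+h')$ becomes independent of one of the variables $a_i,a_i'$. So \eqref{box} gives
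\[
\E_\ka[f]_\ka\preceq\E_{\ka,\ka'}\E_{h,h'}[\Delta_{h-h'}f]_{\tilde\ka_2,\dots,\tilde\ka_d,\tilde\ka_2',\dots,\tilde\ka_d'}.
\]
The law of $h-h'$ is $\tilde\ka_1*\tilde\ka_1'$. This is flat, because convolution with a probability measure does not increase $\|\cdot\|_\infty$. By \eqref{flat} we may replace $h-h'$ by a uniform $h\in G_P$.

If $d=1$ we are left with $\E_h|\E_t\Delta_hf(t)|\leq\|f\|_{U^2}^2$, so we may take $\ell(1)=2$. If $d\geq2$, the tuple $(\tilde\ka_2,\dots,\tilde\ka_d)$ satisfies the hypothesis of the lemma. Fix $h$, $\ka'$ and the differences attached to $\ka'$, and apply the case $d-1$ to the average over $\ka$. With $\ell'=\ell(d-1)$ this gives
\[
\E_\ka[f]_\ka\preceq\E_{h,h_1,\dots,h_{\ell'}\in G_P}\ \E_{\ka'}[\Delta_h\Delta_{h_1}\cdots\Delta_{h_{\ell'}}f]_{\tilde\ka_2',\dots,\tilde\ka_d'}.
\]
Applying the case $d-1$ to the average over $\ka'$ proves the lemma with $\ell(d)=2\ell'+1$.
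\end{proof}

Let $N_1$ be a constant multiple of $N$. We take the Gowers norms of a function supported in $[-N_1,N_1]$ in $G_P$, for any $P\asymp N$ with $P>4N_1$. The choice of $P$ changes them only by bounded factors.

\begin{lemma}\label{gvn}
Let $\chi$ be a smooth weight on $\R^{3n}$, and let $g$ be a fixed periodic function. Let $f_1,\dots,f_m:\Z\to[-1,1]$. Suppose that one of the $f_i$ is supported in $[-N_1,N_1]$ and has negligible $U^\ell$ norm for every $\ell$. Then
\[
\frac1{N^{n-kr}T}\sum_{\uu\in X_1}\chi(\uu^*)g(\uu)\prod_{i=1}^mf_i(l_i(\x))
\]
is negligible.
\end{lemma}

\begin{proof}
Say $f_1$ is the uniform function. We may assume $m\geq2$, adding a form with $f_2=1$ if necessary. Fix $A$, put $L=(\log N)^A$, and let $W$ be a period of $g$. Let $Y$ be the set of $\uu\in X_1$ with $\uu^*$ in a fixed box containing a neighbourhood of $\operatorname{supp}\chi$. Then $|Y|\ll N^{n-kr}T$. We may assume $|Y|\geq N^{n-kr}T/L$, since otherwise the expression is $O(1/L)$.

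For $2\leq i\leq m$ put $\ww_i=l_i(\z)\y-l_i(\y)\z$, so that $l_i(\ww_i)=0$. Let $H_1=\lfloor N/(ML)\rfloor$ and $H_2=\lfloor N/(M^2L)\rfloor$. For $b\in[H_1]^2$ and $a\in[H_2]^{m-1}$ put
\[
\tau=W\Big(b_1\y+b_2\z+\sum_{i=2}^ma_i\ww_i\Big).
\]
Since $\tau\in\langle\y,\z\rangle$, the map $(\x,\pi)\mapsto(\x+\tau,\pi)$ is a bijection of $X_1$. It preserves $g$, and it changes $\chi(\uu^*)$ by $O(1/L)$. So the expression in the lemma is $O(I+1/L)$, where
\[
I=\E_{\uu\in Y}\E_b\Big|\E_a\prod_{i=1}^mf_i(l_i(\x+\tau))\Big|.
\]
It suffices to show that $I$ is negligible.

Choose $P\asymp N$ so that all arguments of $f_1$ here lie in $(-P/4,P/4)$. Put
\[
q_i=l_1(\ww_i)=l_1(\y)l_i(\z)-l_1(\z)l_i(\y),
\]
and let $\ka_i$ be the law of $Wq_ia_i$. Let $\ka_0$ be the law of $l_1(\x)+W(b_1l_1(\y)+b_2l_1(\z))$. These measures are random, as they depend on the uniformly chosen $\uu\in Y$. The $i$-th factor in $I$ does not depend on $a_i$ for $i\geq2$. So if $\ka_0$ is flat, then \eqref{box} and \eqref{flat} give
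\[
I\preceq\E_\uu[f_1]_{\ka_2,\dots,\ka_m}.
\]
By Lemma \ref{concat}, it remains to show that $\ka_0$ and each $\ka_i*\ka_i'$ are flat.

For $(\alpha,\beta)\in\Z^2\setminus\{0\}$ put $\gamma(\alpha,\beta)=\gcd(\alpha,\beta)/\max(|\alpha|,|\beta|)$. An equation $\alpha b_1+\beta b_2=t$ has $O(1+H\gamma(\alpha,\beta))$ solutions in a square of side $H$. Moreover
\[
\sum_{0<|(\alpha,\beta)|\leq U}\gamma(\alpha,\beta)\ll\sum_{1\leq\alpha\leq U}\frac1\alpha\sum_{1\leq\beta\leq\alpha}\gcd(\alpha,\beta)\ll U\log U .
\]
Suppose that a random pair $(\alpha,\beta)$ has size $O(U)$ and takes each value with probability $\ll U^{-2}\log^CN$, where $U=M$ or $M^2$. Let $b$ be uniform in $[H]^2$, with $H=\lfloor N/(UL)\rfloor$. Off the event $(\alpha,\beta)=0$, the largest atom of the law of $\alpha b_1+\beta b_2$ has expectation
\[
\ll H^{-2}+\frac{\log^{C+1}N}{HU}\ll\frac{\log^{C'}N}N.
\]
Here we used $U^2\leq N$. The law of $W(\alpha b_1+\beta b_2)$ is therefore flat.

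By Proposition \ref{count}(iii), the quadruple $(l_1(\y),l_1(\z),l_i(\y),l_i(\z))$ takes each value with probability $\ll M^{-4}\log^CN$. The preceding paragraph thus applies to $(l_1(\y),l_1(\z))$ with $U=M$, and $\ka_0$ is flat.

Finally, the number of quadruples of size $O(M)$ with a given determinant is
\[
\ll M^2+\sum_{0<|(\alpha,\beta)|\ll M}\big(1+M\gamma(\alpha,\beta)\big)\ll M^2\log M.
\]
Hence $q_i$ takes each value with probability $\ll M^{-2}\log^{C+1}N$. The same paragraph applies to two independent copies $(q_i,q_i')$ with $U=M^2$, and $\ka_i*\ka_i'$ is flat.
\end{proof}

Given $\phi$, choose $N_1=CN$ so that every $|l_i(\x)|$ is at most $N_1$ when $\x/N\in\operatorname{supp}\phi$. Put $Q=\exp((\log N_1)^{1/10})$. The deep input on primes is the estimate
\begin{equation}\label{leng}
\|\La-\La_Q\|_{U^\ell[N_1]}\ll_{\ell,A}(\log N)^{-A}\qquad\text{for all }\ell\text{ and }A.
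\end{equation}
Leng \cite[Theorem 6]{Le} proved this with $\La_Q$ corrected for a possible Siegel zero, using \cite{LSS}; see also \cite[Proposition 4.6]{MTW}. By \cite[Theorem 2.5]{TT} the correction has norm $O(q_0^{-c})$, where $q_0$ is the exceptional conductor. This is negligible by Siegel's theorem.

Let $\La'(t)=\log|t|$ if $|t|$ is a prime exceeding $N^{1/2}$, and let $\La'(t)=0$ otherwise. Then $\La'$ differs from $\La$ at $O(N^{1/2})$ points of $[-N_1,N_1]$. By \eqref{leng} and evenness, $(\La'-\La_Q)\1_{[-N_1,N_1]}$ has negligible Gowers norms. By Proposition \ref{count}(iii), replacing $\La$ by $\La'$ changes the left side of \eqref{HL} by $o(N^{n-kr})$.

Put $G^\sharp(\x)=\prod_i\La_Q(l_i(\x))$. Apply Lemma \ref{sieve} with all $Z_i=Q$, and let $s,\om\to\infty$ after $N$. For every smooth weight $\phi\geq0$ this gives
\begin{equation}\label{model}
\sum_{\x\in X_0}\phi(\x/N)G^\sharp(\x)=N^{n-kr}\big(J_\phi(N^{-k}\vv)\Si^*(\vv)+o(1)\big).
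\end{equation}

\begin{lemma}\label{compare}
Let $(\phi,\BB)$ be admissible, and let $G(\x)=\prod_i\La^{(i)}(l_i(\x))$, where each $\La^{(i)}$ is $\La'$ or $\La_Q$. Then
\[
\sum_{\x\in X_0\cap\BB}\phi(\x/N)\big(G(\x)-G^\sharp(\x)\big)=o(N^{n-kr}).
\]
\end{lemma}

\begin{proof}
Fix $s$ and $\om$, and take $b$ from Lemma \ref{cover}. The difference $G-G^\sharp$ telescopes into at most $m$ products. Each has one factor $\La'-\La_Q$, and all its factors are $O(\log N)$. So Lemma \ref{gvn} gives
\[
\sum_{X_0}b\,(G-G^\sharp)=o(N^{n-kr}).
\]
With $Z=N^{\de/(3s)}$ we have $\La'\ll s\La_Z$ on $[-N_1,N_1]$. Thus both $G$ and $G^\sharp$ are $O(s^m\nu)$ for functions $\nu$ of the form \eqref{nu}. By Lemma \ref{cover}, the sum in the statement is
\[
\ll N^{n-kr}\big(s^m(e^{-s/2}+\om^{-\de/2})+o(1)\big).
\]
Let $N\to\infty$, then $\om\to\infty$, and then $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
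Combine \eqref{model} with Lemma \ref{compare}, taking $\BB=\Z^n$ and all $\La^{(i)}=\La'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{local}, every $(P_p)$ holds and $\F$ has a real planar zero $\x_0$. After scaling, $\x_0\in(-1,1)^n$. The $\y$-derivative of $\F_{1,0}$ is the Jacobian of $\F$ at $\x$, so $\F$ is a submersion at every planar point. Let $0\leq\phi\leq1$ be a bump function at $\x_0$, supported on planar points of $(-1,1)^n$. Then $J_\phi$ is bounded below by a positive constant near the origin. Apply Theorem \ref{thm2} with $\La'$ in place of $\La$, and use $\La'\leq(1+o(1))\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $G=\prod_i\La'(l_i)$. By \eqref{model} it suffices to show that $\sum_\vv|E(\vv)|=o(N^n)$, where
\[
E(\vv)=\sum_{\F(\x)=\vv}\phi(\x/N)(G-G^\sharp)(\x).
\]
Consider the system $\mathcal G(\x,\x')=\F(\x)-\F(\x')$, with the $2m$ forms $l_i(\x)$ and $l_i(\x')$. Its singular locus lies in $V^*\times V^*$, so it satisfies \eqref{rank}. In particular it satisfies $(P_p)$ for $p>p_0$.

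By Lemma \ref{codim} there is a proper algebraic set $\mathcal E$ such that, for $\x\notin\mathcal E$, the Jacobian of $\Psi(\x,\cdot)$ has rank $R$ at some rational $\pi$. The pair $(\pi,\pi)$ shows that $(\x,\x)$ is planar for $\mathcal G$, over $\R$ or $\Q_p$ as the case may be.

Let $\eta>0$. Planarity is an open condition and $\mathcal E$ has measure zero, so compactness gives two decompositions.
\begin{itemize}
\item We have $\phi=\phi_0+\dots+\phi_H$ with smooth $\phi_i\geq0$, where $\int\phi_0\leq\eta$ and $(\operatorname{supp}\phi_i)^2$ consists of planar points for $i\geq1$.
\item There is a modulus $q$, composed of primes $p\leq p_0$, such that all but a proportion $\eta$ of the classes $\BB$ modulo $q$ are \emph{good}. This means that $\BB_p\times\BB_p$ consists of planar points for every $p\leq p_0$.
\end{itemize}
For $i\geq1$ and good $\BB$, let $E_{i,\BB}(\vv)$ be the part of $E(\vv)$ with weight $\phi_i$ and $\x\in\BB$. The pair $(\phi_i\otimes\phi_i,\BB\times\BB)$ is admissible for $\mathcal G$. Expanding the square and applying Lemma \ref{compare} to $\mathcal G=0$ gives
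\[
\sum_\vv|E_{i,\BB}(\vv)|^2=o(N^{2n-kr}).
\]
Only $O(N^{kr})$ values of $\vv$ occur, so $\sum_\vv|E_{i,\BB}(\vv)|=o(N^n)$.

In the remaining terms we bound $|G-G^\sharp|$ by $G+G^\sharp$ and sum over $\vv$, which removes the equations. The upper bound sieve in $\Z^n$ shows that they contribute $\ll(\eta+o(1))N^n$. The constant is independent of $\eta$, because all primes dividing $q$ are at most $p_0$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $s=9m+10$, $\eps=\de/(3s)$ and $\mathcal M=N^{n-kr}J(N^{-k}\vv)\Si^*(\vv)$. Apply Lemma \ref{sieve} with $j=0$, $\chi=\1_{(0,1]^n}$, $g=1$, all $Z_i=N^\eps$, and a large $\om$. The sum of $\nu$ over the solutions in $[1,N]^n$ is then $(1+\theta)\mathcal M+o(N^{n-kr})$, with $|\theta|\leq1/4$.

Let $h=\lceil e^2\log(8m/\eps)\rceil$. Suppose that $\nu(\x)>0$ and that $l_i(\x)$ has at least $4h/\de$ prime factors. The product $d$ of the $h$ smallest of them is at most $N^{\de/3}$, and each is at least $N^\eps$. Insert the condition $d\mid l_i(\x)$ into the proof of Lemma \ref{sieve}. The moduli stay below $N^\de$, the remainders obey the same bound, and the main term is multiplied by $\prod_{p^a\|d}(p^{-a}+O(p^{-1-\de}))$. The sum of these factors over $d$ is at most
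\[
\frac{(\log(1/\eps))^h}{h!}+o(1)\leq\frac1{8m}+o(1).
\]
Summing over $i$, such $\x$ carry $\nu$-weight at most $\mathcal M/4+o(N^{n-kr})$. Since $\nu\leq(\log N)^m$ and $h\ll_{k,r}\log2m$, the theorem follows.
\end{proof}

\section{The local factors}

Let $\Sigma\subseteq\C^{3n}$ be the cone on which the Jacobian $\partial\Psi/\partial\pi$ has rank less than $R$.

\begin{lemma}\label{codim}
For every subspace $U\subseteq\C^n$,
\[
\dim(\Sigma\cap U^3)\leq2\dim U+\dim(V^*\cap U)+R-1.
\]
In particular, $\Sigma$ has codimension at least $\Rank(\F)-R+1$.
\end{lemma}

\begin{proof}
For $\xi=(\xi_{a,b})\in\mathbb P^{R-1}$, with $\xi_{a,b}\in\C^r$, let $\Sigma_\xi\subseteq U^3$ be the cone on which $\nabla_\pi(\xi\cdot\Psi)=0$. The union of these cones is $\Sigma\cap U^3$. So it suffices to prove that $\dim\Sigma_\xi\leq2\dim U+\dim(V^*\cap U)$.

The substitution $(\y,\z)\mapsto(t\y,t^{k+1}\z)$ replaces $\xi_{a,b}$ by $t^{a+(k+1)b}\xi_{a,b}$ and preserves $\dim\Sigma_\xi$. The exponents are distinct. Letting $t\to0$ and using the upper semicontinuity of dimension in a family of cones, we may assume that only one $\xi_{a,b}$ is nonzero.

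At a point $(\x,\x,\x)$, the $\y$-gradient or the $\z$-gradient of $\xi_{a,b}\cdot\F_{a,b}$ is a nonzero constant times $\nabla(\xi_{a,b}\cdot\F)(\x)$. Thus $\Sigma_\xi$ meets the diagonal of $U^3$ inside $V^*\cap U$. The diagonal has codimension $2\dim U$, and every component of $\Sigma_\xi$ contains the origin. The bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
(i) Let $n_p$ be the least integer such that any $R$ forms over $\Q_p$, of degrees between $1$ and $k$, in more than $n_p$ variables have a common nontrivial zero. Brauer \cite{Br} proved that $n_p$ is finite. Ax and Kochen \cite{AK} proved that $n_p\leq Rk^2$ for $p>p_0(k,r)$. Since $Rk^2+R+kr\leq2rk^4\leq11k^2\rho_0$, it suffices to prove $(P_p)$ when $\Rank(\F)\geq n_p+R+kr$.

The fibre $\Sigma_\x\subseteq\C^{2n}$ is a cone, so the set $\mathcal E$ of $\x$ with $\dim\Sigma_\x\geq2n-n_p$ is algebraic. By Lemma \ref{codim} its codimension is at least $\Rank(\F)-R+1-n_p>kr$. If $\x\in\Q_p^n\setminus\mathcal E$, a generic subspace of $\Q_p^{2n}$ of dimension $n_p+1$ meets $\Sigma_\x$ only at the origin. The forms $\Psi(\x,\cdot)$ have a nontrivial zero in this subspace, so $\x$ is planar.

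(ii) Let $k$ be odd. The codimension of $\Sigma$ exceeds $R+r$, so some subspace of $\R^{3n}$ of dimension $R+r+1$ meets $\Sigma$ only at the origin. By the Borsuk--Ulam theorem, the $R+r$ odd forms $(\F,\Psi)$ have a nontrivial zero $(\x,\pi)$ there. Then $\x$ is a planar zero of $\F$.

In the second alternative, let $U$ be the given real subspace. Lemma \ref{codim}, applied to its complexification, shows that $U^3\not\subseteq\Sigma$. Both $\F$ and $\Psi$ vanish on $U^3$, so any point of $U^3\setminus\Sigma$ gives a planar zero.
\end{proof}

\begin{lemma}\label{exhaust}
Let $(\phi,\BB)$ be admissible. For every $p$ and every $\eta>0$ there is a compact open set $A_p\subseteq\BB_p$ of planar points with $\mu_{0,p}(\1_{\BB_p\setminus A_p})\leq\eta$ for all $\vv$.
\end{lemma}

\begin{proof}
The non-planar points of $\BB_p$ lie in an algebraic set of dimension at most $n-kr-1$. By \cite[Th\'eor\`eme 8]{Se}, this set meets $O(p^{h(n-kr-1)})$ residue classes modulo $p^h$. By \eqref{class} below, each class has $\mu_{0,p}$-measure $O(h^np^{-h(n-kr)})$, uniformly in $\vv$. Remove these classes from $\BB_p$, with $h$ large.
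\end{proof}

For a function $g(\x,\pi)$, write $g^{(2)}(\x,\pi_1,\pi_2)=g(\x,\pi_1)g(\x,\pi_2)$.

\begin{lemma}\label{weights}
(i) Let $A_p\subseteq\Z_p^n$ be a compact open set of planar points. There is a locally constant $g_p\geq0$ on $\Z_p^{3n}$, vanishing for $\x\notin A_p$, such that for all $\vv$
\[
\mu_{2,p}(g_p^{(2)}\lambda_p)=\mu_{1,p}(g_p\lambda_p)=\mu_{0,p}(\1_{A_p}\lambda_p).
\]

(ii) Let $\phi$ be as in Theorem \ref{thm2}. There is a smooth weight $\chi\geq0$ on $\R^{3n}$, vanishing for $\x\notin\operatorname{supp}\phi$, such that for all $\vv$ and $N$
\[
\mu_{2,\infty}(\chi^{(2)})=\mu_{1,\infty}(\phi\chi)=\mu_{0,\infty}(\phi^2).
\]
\end{lemma}

\begin{proof}
Let $\x_0$ be planar, and let $\pi_0$ be a nonsingular zero of $\Psi(\x_0,\cdot)$. In the $p$-adic case we scale $\pi_0$ to be integral. For a suitable set $\pi''$ of $2n-R$ coordinates of $\pi$, the map
\[
(\x,\pi)\mapsto(\x,\Psi(\x,\pi),\pi'')
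\]
is an analytic isomorphism from a neighbourhood of $(\x_0,\pi_0)$ onto a product of balls $U_1\times U_2\times U_3$, with $0\in U_2$.

(i) We may assume that the Jacobian of this map has constant absolute value. Partition $A_p$ into finitely many balls, each contained in one such $U_1$. Over each ball, let $g_p$ be a constant multiple of the indicator of the corresponding neighbourhood. With the right constants,
\[
p^{hR}\int g_p(\x,\pi)\1_{\Psi(\x,\pi)\equiv0\ (\mathrm{mod}\ p^h)}\,d\pi=\1_{A_p}(\x)
\]
for all $\x$ and all large $h$. Integrating first in the $\pi_i$ gives the identities.

(ii) Use a partition of unity on $\operatorname{supp}\phi$, and bump functions on $U_2$ and $U_3$. This gives $\chi$ such that the image of $\chi(\x,\pi)\,d\pi$ under $\Psi(\x,\cdot)$ has a density $\varrho(\x,\psi)$ that is smooth and compactly supported in $(\x,\psi)$, with $\varrho(\x,0)=\phi(\x)$.

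The image of $\phi\chi\,d\x\,d\pi$ under $\F^{(1)}$ then has density $J_{\phi\varrho(\cdot,\psi)}(u)$ at $(u,\psi)$. By \eqref{tails} and dominated convergence, this is continuous in $(u,\psi)$. At $\psi=0$ it equals $J_{\phi^2}(u)$. The same argument applies to $\chi^{(2)}$, with $\varrho(\cdot,\psi_1)\varrho(\cdot,\psi_2)$ in place of $\phi\varrho(\cdot,\psi)$.
\end{proof}

\section{Appendix: Counting planes over $\Z$ and $\Z_p$}

We prove Proposition \ref{count}. Write $\uu=(\uu_0,\dots,\uu_{2j})$ in blocks of $n$ variables, with $\uu_0=\x$. The system $\F^{(j)}$ consists of $B=1+jk(k+3)/2$ tuples $\F_\beta$ of $r$ forms each, indexed by distinct multidegrees $\beta$. The tuple $\F_\beta$ is the part of $\F(\uu_0+\dots+\uu_{2j})$ of multidegree $\beta$.

Let $\rho$ be the least integer exceeding $\rho_0$ if $j=0$, and exceeding $4B\rho_0$ otherwise. As $4B\leq11k^2$, we have $\Rank(\F)\geq\rho$. Put
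\[
\gamma=\frac{\rho}{2^{k-1}r(k-1)}>(r+1)B.
\]
Below, $c$ denotes positive constants depending only on $k$ and $r$.

Given $P_0,\dots,P_{2j}\geq2$, write $P^\beta=\prod_iP_i^{\beta_i}$. For $\alpha=(\alpha_\beta)\in(\R/\Z)^{rB}$ put
\[
S(\alpha)=\prod_iP_i^{-n}\sum_{\uu}e\Big(\sum_\beta\alpha_\beta\cdot\F_\beta(\uu)+\psi(\uu)\Big).
\]
Here $\uu_i$ runs over a box with sides $O(P_i)$, and $\psi$ is any real polynomial of degree less than $k$. Let $\MM(Y)$ be the set of $\alpha$ such that for every $\beta$ there is an integer $1\leq q_\beta\leq Y$ with $\|q_\beta\alpha_\beta\|\leq Y/P^\beta$.

\begin{lemma}\label{weyl}
If $1\leq Y\leq(\min P_i)^{r(k-1)}$ and $\alpha\notin\MM(Y)$, then
\[
S(\alpha)\ll(\log\max P_i)^n\,Y^{-\gamma},
\]
uniformly in $\psi$.
\end{lemma}

\begin{proof}
Choose $\beta$ for which no $q_\beta$ exists. List the blocks as $i_1,\dots,i_k$, with block $i$ appearing $\beta_i$ times and with $P_{i_k}$ the largest of the sizes that occur. Let $\Gamma(\h_1,\dots,\h_k)=\partial_{\h_1}\cdots\partial_{\h_k}\F$.

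Apply Weyl differencing in the blocks $i_1,\dots,i_{k-1}$, with shifts $\h_1,\dots,\h_{k-1}$. The phase becomes affine. Only $\F_\beta$ contributes to the coefficient of the $l$-th coordinate of $\uu_{i_k}$, and this coefficient is
\[
\Gamma_l(\h)=\alpha_\beta\cdot\Gamma(\h_1,\dots,\h_{k-1},\mathbf e_l).
\]
Summing over $\uu_{i_k}$ and applying the pigeonhole principle as in \cite[Lemma 2.2]{Bi}, we obtain
\[
|S(\alpha)|^{2^{k-1}}\ll\frac{(\log\max P_i)^n}{\prod_{t<k}P_{i_t}^n}\,
|\{\h:\ |\h_t|<P_{i_t},\ \|\Gamma_l(\h)\|<P_{i_k}^{-1}\text{ for all }t,l\}|.
\]

Davenport's shrinking lemma \cite[Lemma 12.6]{Da} concerns a real symmetric $n\times n$ matrix $\mathsf M$ and parameters $H>1$, $0<\eta\leq1/H$ and $0<\theta\leq1$. It states that
\[
|\{|\h|<H:\ \|\mathsf M\h\|<\eta\}|\ll\theta^{-n}|\{|\h|<\theta H:\ \|\mathsf M\h\|<\theta\eta\}|.
\]
Let $X=c_1Y^{1/(r(k-1))}$, with $c_1=c_1(\F)$ small. We may assume $X>1$. Apply the shrinking lemma to each $\h_t$ in turn, with $\theta=X/P_{i_t}$. This is permitted because $P_{i_t}\leq P_{i_k}$. We get
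\[
|S(\alpha)|^{2^{k-1}}\ll\frac{(\log\max P_i)^n}{X^{(k-1)n}}\,
|\{\h:\ |\h_t|<X,\ \|\Gamma_l(\h)\|<X^{k-1}/P^\beta\text{ for all }t,l\}|.
\]
If the $r\times n$ matrix $(\Gamma(\h,\mathbf e_l))_l$ had rank $r$ for one of these $\h$, Cramer's rule would produce $q_\beta$. So all of them lie in the cone where the rank drops. This cone meets the diagonal in $V^*$, and hence has dimension at most $(k-1)n-\rho$. It therefore contains $O(X^{(k-1)n-\rho})$ of the points, which proves the lemma.
\end{proof}

Since $k\geq2$, the polynomial $\psi$ can absorb linear phases. By Fourier inversion, Lemma \ref{weyl} thus remains true when the sum carries a smooth weight $\chi$ and an additive character, with an extra factor $\|\hat\chi\|_1$.

By linearity, it suffices to prove the estimates in (i) and (ii) when $g$ is an additive character. For $\theta\in(\Q/\Z)^{rB}$ let $\operatorname{ht}(\theta)$ be the largest order of a component $\theta_\beta$. Put
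\[
C(\theta)=\E_\uu\,g(\uu)e(\theta\cdot\F^{(j)}(\uu)),\qquad I(\eta)=\int\chi(\uu)e(\eta\cdot\F^{(j)}(\uu))\,d\uu,
\]
where the mean is over a full period. For every $\gamma'<\gamma$ we have
\begin{equation}\label{tails}
C(\theta)\ll\operatorname{ht}(\theta)^{-\gamma'},\qquad I(\eta)\ll_\chi(1+|\eta|)^{-\gamma'}.
\end{equation}
Indeed, let $q\leq\operatorname{ht}(\theta)^B$ be the order of $\theta$. Then $C(\theta)=0$ unless $g$ has period $q$. In that case use Lemma \ref{weyl} with all $P_i=q$ and $Y=\operatorname{ht}(\theta)-1$. For $I(\eta)$ with $|\eta|$ large, use it with all $P_i=P=|\eta|^{\gamma+2}$, $\alpha=\eta/P^k$ and $Y=|\eta|/2$. The weighted sum is then $I(\eta)+O(|\eta|/P)$. The constant in the second bound is uniform for $\chi$ with support in a fixed box and $\|\hat\chi\|_1$ bounded.

Fix $\gamma'$ with $(r+1)B<\gamma'<\gamma$. There are $O(Y^{(r+1)B})$ points $\theta$ of height at most $Y$. So $\sum_\theta|C(\theta)|$ and $\int|I(\eta)|\,d\eta$ converge, and their tails beyond $Y$ are $O(Y^{-c})$. Fourier inversion and orthogonality give
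\[
\mu_{j,\infty}(\chi)=\int I(\eta)e(-\eta\cdot(N^{-k}\vv,0))\,d\eta
\]
and, when $g$ has period a power of $p$,
\begin{equation}\label{series}
\mu_{j,p}(g)=\sum_{\theta\in(\Z[1/p]/\Z)^{rB}}C(\theta)e(-\theta\cdot(\vv,0)).
\end{equation}
The terms with $\theta\neq0$ contribute $\ll\sum_{t\geq1}p^{t(rB-\gamma')}\ll p^{-1-c}$. This proves (i).

We also record the bound used in Lemma \ref{exhaust}. Let $j=0$ and $A=\x_0+p^h\Z_p^n$, and use \eqref{series} with $g=\1_A$. If $\theta$ has order $p^t$ with $t>hk$, then the top degree part of $\theta\cdot\F(\x_0+p^h\x)$ is $p^{hk}\theta\cdot\F(\x)$, and $p^{hk}\theta$ has order $p^{t-hk}$. Lemma \ref{weyl} with $P_0=p^t$ gives $C(\theta)\ll_pp^{-hn}t^np^{-(t-hk)\gamma}$. For the other $\theta$ use $|C(\theta)|\leq p^{-hn}$. Hence
\begin{equation}\label{class}
\mu_{0,p}(\1_A)\ll_ph^np^{-h(n-kr)}.
\end{equation}

Now take $P_0=N$ and $P_i=M$ for $i\geq1$. Put $\Pi=\prod_\beta(P^\beta)^r\leq N^{krB}$, so that $\prod_iP_i^n/\Pi=N^{n-kr}T^j$. The set $\MM(Y)$ has measure $O(Y^{(r+1)B}/\Pi)$. Since $(r+1)(k-1)\geq k$, our choice of $\rho$ gives
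\[
(\min P_i)^{-\rho/2^{k-1}}\leq N^{-c}\,\Pi^{-1}.
\]
Lemma \ref{weyl} and a dyadic decomposition in $Y$ therefore yield
\begin{equation}\label{minor}
\int|S(\alpha)|\,d\alpha\ll\frac{\log^nN}\Pi,\qquad
\int_{\alpha\notin\MM(Y_0)}|S(\alpha)|\,d\alpha\ll\frac{N^{-c}}\Pi,
\end{equation}
where $Y_0=N^{1/(8(2r+3)B)}$.

The set $\MM(Y_0)$ is contained in the disjoint union of the boxes
\[
\alpha_\beta=\theta_\beta+\eta_\beta/P^\beta,\qquad\operatorname{ht}(\theta)\leq Y_0,\quad|\eta|\leq Y_0.
\]
These have total measure $O(Y_0^{(2r+1)B}/\Pi)$. Let $d$ be the period of $g$. On such a box, split $\uu$ into residue classes modulo $d$ times the order of $\theta$, and compare each sum with an integral. The sum $S(\alpha)$, weighted by $\chi(\uu^*)g(\uu)$, equals
\[
C(\theta)I(\eta)+O(dY_0^{B+1}/M).
\]
Integrate against $e(-\alpha\cdot(\vv,0))$, and complete the sum and the integral using \eqref{tails}. The sum over $\theta$ factors as $\prod_p\mu_{j,p}(g_p)$ by the Chinese remainder theorem. The error is $O((N^{-c}+dN^{-1/8})/\Pi)$. This proves (ii) for a small enough $\de=\de(k,r)$.

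For (iii) we use the fact, found in a similar form in \cite{CM}, that restriction to a hyperplane $H$ lowers $\Rank(\F)$ by at most $r+1$. To see this, consider the pairs $(\x,\xi)\in H\times\mathbb P^{r-1}$ for which $\nabla(\xi\cdot\F)(\x)$ vanishes on $H$. One further equation, which holds at $\x=0$, puts such a pair in $V^*\times\mathbb P^{r-1}$. So the singular locus of $\F|_H$ has dimension at most $\dim V^*+r$.

Let $j=1$ and $U=\ker l\cap\ker l'$. Here $4B\leq6k^2$, so \eqref{rank} gives $\Rank(\F|_U)\geq\rho$. Fix $l(\x)$ and $l'(\x)$ as well as the four given values. Each of $\x,\y,\z$ then runs over a coset of the lattice $U\cap\Z^n$. In lattice coordinates, $\F^{(1)}$ becomes $(\F|_U)^{(1)}$ plus terms of degree less than $k$. By the first bound in \eqref{minor}, there are $O((NM^2)^{n-2}\,\Pi^{-1}\log^nN)$ solutions. Summing over the $O(N^2)$ values of $(l(\x),l'(\x))$ gives the bound for $X_1$. The bound for $X_0$ follows in the same way, with $j=0$ and $U=\ker l$. \qed

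\end{document}
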